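\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=3cm,rmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline{\Pi}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Transience Criterion\\ for Markov Processes with Constrained Local Time}
\author{Claude}
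\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Barker's integral test, which decides whether a recurrent Markov process becomes transient when its local time is conditioned to stay below a given function.

Seen from an intermediate time, all later constraints on the inverse local time amount to reaching one independent random level. An elementary tail bound for a stopped subordinator, uniform in the level, then gives convergence of the conditioned laws in total variation.

We recover the limit laws in the transient and recurrent cases, and the entropic repulsion envelope. Our hypotheses are weaker than the original ones: we need no logarithmic margin in the growth of the boundary, no differentiability, and no densities.
\end{abstract}

\section{Introduction}

We consider a recurrent Markov process whose local time at zero is conditioned to stay below an increasing function $f$, up to a horizon which tends to infinity. The inverse local time $X$ is a subordinator, with L\'evy measure $\Pi$ and tail $\ov(x)=\Pi(x,\infty)$. The conditioning event $\oo_t$ asks that $X$ stay above $g=f^{-1}$ on $[0,t]$.

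Benjamini and Berestycki \cite{bb11} introduced this problem for Brownian motion. They proved that an integral condition on $f$ implies transience, and conjectured that it is sharp. Kolb and Savov \cite{ks16} proved recurrence in the complementary case when $f(x)(\log x)^{4/5+\varepsilon}=o(\sqrt x)$, identified the limit laws, and found the entropic repulsion envelope. Barker \cite{b20} extended these results to general Markov processes, under regularity conditions on $\ov$ and $f$.

The only proofs of the full test known to us, those of \cite{b20,ks16}, share a method. The function $\Phi(t)=\int_0^t\pp(\oo_s)\,ds$ solves $\Phi'=(\ov(g)+\rho)\Phi$, with an error term $\rho$. One shows that the error is integrable, uniformly over a two-parameter family of shifted boundaries. This takes a long case analysis of the numbers and sizes of jumps, with exponential bounds for truncated subordinators \cite[Section 5]{b20}. Recurrence then requires a dominated convergence argument, and the envelope requires density estimates \cite[Sections 4.2 and 6]{b20}.

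We avoid these steps by using two horizons $u\le t$. The constraints on $[u,t]$ say exactly that $X_u\ge Z$, for a level $Z\ge g(u)$ which is independent of the past at time $u$. Whatever the value of $Z$, the process reaches it by one jump, and the law of what precedes that jump does not depend on $Z$. So the initial part of the conditioned process is close to a law which does not involve $t$. In the recurrent case this is a Cauchy criterion in total variation, which gives both the existence of the limit and the absence of explosion. The errors need only tend to zero, at any rate.

Several ingredients are borrowed. Replacing the conditioning event by a sub-event with one long excursion is the method of \cite[Section 2]{bb11} for a constraint at a single time. The relation $\Phi'\sim\ov(g)\Phi$, and the random clock with density proportional to $\pp(\oo_s)$, are due to \cite{ks16}. Tail asymptotics for randomly stopped processes go back to Greenwood and Monroe \cite{gm77}; see \cite{fpz05} for uniformity over stopping times when the mean is finite. Denisov and Wachtel \cite{dw14} apply such asymptotics to curved boundaries, and use the truncation and Wald identity behind \eqref{crude} below. The splitting at a first passage time in \eqref{sharp} is the device from Hoffmann-J{\o}rgensen's inequality \cite{hj74}. Our contribution is the reduction to an independent level and the resulting Cauchy argument. We use no result of these papers.

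\paragraph{Main Result} Suppose that $\ov$ satisfies the two regularity conditions of Assumption \ref{ass}, and that $t\ov(g(t))\to0$. Then the conditioned process is transient if
\begin{equation}\label{test}
I(f):=\int_1^\infty f(x)\,\Pi(dx)<\infty,
\end{equation}
and recurrent if $I(f)=\infty$. This includes every case treated in \cite{b20}. For Brownian motion our growth condition is $f(x)=o(\sqrt x)$. The case where $f(x)$ has order $\sqrt x$, raised in \cite{bb11}, is not covered.

Section \ref{defs} recalls the excursion theory we need, and Section \ref{statements} states the results. Section \ref{proofs} deduces them from a key lemma, which is proven in Section \ref{keyproof}. Section \ref{aux} identifies the density of the limit law; the test itself does not depend on that section.

\section{Key Definitions}\label{defs}

The setting is that of \cite[Chapter IV]{b96}, where the facts recalled here can be found. The process $M$ is a right-continuous strong Markov process in $\mathbb{R}^d$, started from $0$, and the point $0$ is regular, instantaneous and recurrent. Its local time $L$ at zero is continuous. The inverse $X_s:=\inf\{v:L_v>s\}$ is a strictly increasing subordinator whose L\'evy measure $\Pi$ has infinite mass. As in \cite{b20}, we take the drift of $X$ to be zero, so $X$ is the sum of its jumps $J_s:=X_s-X_{s-}$. For $x>0$,
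\begin{equation}\label{inverse}
L_x=\inf\{s:X_s>x\},\qquad L_x\le s\iff X_s\ge x,\qquad X_{L_x-}=\sup\{v<x:M_v=0\}.
\end{equation}

The excursions $e_s:=(M_{X_{s-}+v})_{0\le v<J_s}$ form a Poisson point process. We have $M_{X_s}=0$, and the path of $M$ on $[0,X_s]$ is the concatenation of $(e_r)_{r\le s}$. Let $\ff_s$ be the $\sigma$-field generated by the point process on $[0,s]$. Stopping times and predictability refer to the usual augmentation of this filtration. The compensation formula \cite[Section O.5]{b96} states that, for predictable $H\ge0$ and Borel $\psi\ge0$ with $\psi(0)=0$,
\begin{equation}\label{comp}
\ee\sum_{s>0}H_s\,\psi(J_s)=\int\psi\,d\Pi\cdot\ee\int_0^\infty H_s\,ds.
\end{equation}

\begin{definition}
The \emph{history} before local time $s$ is $K_s:=(s,(e_r)_{r<s})$, where the second component is viewed as a point measure. We call $s$ its \emph{lifetime}.
\end{definition}

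The history $K_s$ determines $X$ on $[0,s)$ and $M$ on $[0,X_{s-})$. It omits $e_s$, so $s\mapsto\one_A(K_s)$ is predictable for every measurable set $A$ of histories.

\begin{definition}
A law for $M$ is \emph{transient} if $\{v:M_v=0\}$ is almost surely bounded, and \emph{recurrent} if this set is almost surely unbounded.
\end{definition}

We write $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$ for the total variation distance.

\section{Statements of Main Results}\label{statements}

Let $f:[0,\infty)\to(0,\infty)$ be strictly increasing and unbounded, with inverse $g(s):=\inf\{x\ge0:f(x)>s\}$. Then $g$ is continuous, non-decreasing and unbounded, it vanishes on $[0,f(0)]$, and $g(f(x))=x$.

\subsection{Regularity Conditions}

The following is assumed throughout.

\begin{assumption}\label{ass}
The tail $\ov$ is positive, and for some $C\ge1$,
\begin{align}
&\lim_{\delta\downarrow0}\ \limsup_{x\to\infty}\ \ov((1-\delta)x)/\ov(x)=1,\tag{A1}\label{A1}\\
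&m(x):=\frac1x\int_0^x\ov(z)\,dz\le C\,\ov(x)\quad\text{for } x\ge1,\tag{A2}\label{A2}\\
&\lim_{t\to\infty}t\,\ov(g(t))=0.\tag{A3}\label{A3}
\end{align}
\end{assumption}

\begin{remark}\label{cases}
There are two cases in \cite{b20}, both with $f(0)<1$. In case (i), $\ov(x)=x^{-\alpha}\ell(x)$, where $0<\alpha<1$, $\ell$ is slowly varying, and $x^N\ell(x)$ is eventually non-decreasing for some $N$. Moreover,
\begin{equation}\label{logcond}
t\,\ov\big(g(t)/(\log t)^\beta\big)\to0\quad\text{for some }\beta>\frac{1+2\alpha}{2\alpha+\alpha^2},
\end{equation}
and there are further conditions on $f$ which we do not need. In case (ii), $\ov$ has the ``CRV'' property, which gives \eqref{A1}, its lower Matuszewska index exceeds $-1$, and $t^{1+\varepsilon}\ov(g(t))\to0$ for some $\varepsilon>0$.

In both cases \eqref{A1} and \eqref{A3} are immediate. Potter's bounds \cite[Theorem 1.5.6 and Proposition 2.2.1]{bgt} give $\theta<1$ and $c,x_0>0$ such that $\ov(z)\le c(x/z)^\theta\,\ov(x)$ for $x\ge z\ge x_0$. Hence $x\ov(x)\to\infty$, and integrating in $z$ gives \eqref{A2}.
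\end{remark}

We shall use the notation
\[
\oo_t:=\{X_s\ge g(s)\text{ for all }s\le t\},\qquad p(t):=\pp(\oo_t),\qquad \Phi(t):=\int_0^tp(s)\,ds,\qquad \pp_t:=\pp(\,\cdot\mid\oo_t).
\]
Here $p(t)>0$, since $X$ may jump above $g(t)$ before time $f(0)$. For continuous $f$, the event $\oo_t$ says that $L\le f$ on $[0,g(t)]$. We write $p_y^h$ and $\Phi_y^h$ for the versions of $p$ and $\Phi$ with the boundary $g_y^h(s):=g(s+h)-y$. Finally, put
\[
\lambda_u:=L_{g(u)},\qquad \Delta_u:=\inf\{s:J_s>g(u)\},\qquad
\mu_u(A):=\frac1{\Phi(u)}\int_0^u\pp(K_s\in A;\,\oo_s)\,ds .
\]
To sample from $\mu_u$, choose a lifetime $s\in[0,u]$ with density $p(s)/\Phi(u)$, and run the excursion process up to $s$, conditioned on $\oo_s$. If $\Phi(\infty)<\infty$, this also defines $\mu_\infty$.

\subsection{Results in the \texorpdfstring{$I(f)<\infty$}{I(f) finite} Case}

\begin{theorem}\label{translaw}
If $I(f)<\infty$, then $\Phi(\infty)<\infty$, and with $\qq:=\mu_\infty$, as $t\to\infty$,
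\begin{equation}\label{transtv}
\|\pp_t(K_{\lambda_t}\in\cdot\,)-\qq\|\to0,\qquad \pp_t(\lambda_t=\Delta_t)\to1.
\end{equation}
For $h>0$ and $y\ge g(h)$ we have $\Phi_y^h(\infty)<\infty$. For every $B\in\ff_h$ on which $X_h$ is bounded,
\begin{equation}\label{transdens}
\lim_{t\to\infty}\pp_t(B)=\ee\bigg[\frac{\Phi_{X_h}^h(\infty)}{\Phi(\infty)};\,B\cap\oo_h\bigg].
\end{equation}
\end{theorem}

Let $\cc$ be the lifetime under $\qq$. Since $X_s\ge g(t)$ for $s\ge\lambda_t$, the limit of $X$ is infinite from time $\cc$ onwards. Thus $X$ explodes at a time with density $p(s)/\Phi(\infty)$.

\begin{theorem}\label{trans}
Suppose $I(f)<\infty$, and let $\gamma_t:=\sup\{v<g(t):M_v=0\}$. The law of $(L_{g(t)},\gamma_t,(M_v)_{v<\gamma_t})$ under $\pp_t$ converges in total variation to that of $(\cc,X_{\cc-},(M_v)_{v<X_{\cc-}})$ under $\qq$. The limiting total local time $\cc$ and last zero $X_{\cc-}$ are almost surely finite.

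Consequently, $M$ is transient under every limit of $\pp_t$ along a sequence $t\to\infty$. Convergence is understood here to include that of the probabilities of $E_{r,r'}:=\{M_v\ne0\text{ for all }v\in(r,r')\}$, for $r<r'$ in some unbounded set.
\end{theorem}

\begin{remark}
The proof of transience in \cite{b20} likewise passes to the limit in the probability that $M$ avoids zero on an interval. Some such convention is necessary in this generality. For example, let $X$ be stable, let $R_v:=X_{L_v}-v$, and let $M:=(R,R^2)/(1+R^3)$. A long excursion of $M$ stays near zero for a long time, so the Skorokhod limit of $M$ alone vanishes after $X_{\cc-}$, although the local time has stopped. The first paragraph of Theorem \ref{trans} needs no convention.
\end{remark}

\subsection{Results in the \texorpdfstring{$I(f)=\infty$}{I(f) infinite} Case}

\begin{theorem}\label{rec}
If $I(f)=\infty$, there is a law $\qq$ for the excursion process such that $\pp_t\to\qq$ in total variation on each $\ff_h$. For $h>0$ and $B\in\ff_h$,
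\begin{equation}\label{recdens}
\qq(B)=\ee[q_h(X_h);\,B\cap\oo_h],\qquad q_h(y):=\lim_{t\to\infty}\frac{p_y^h(t-h)}{p(t)},
\end{equation}
where $q_h$ is finite and non-decreasing on $[g(h),\infty)$. We have $\qq(g(h)<X_h<\infty)=1$, and given $X$, the excursions have the same law under $\qq$ as under $\pp$. The law of $M$ under $\pp_t$ converges in total variation on bounded time intervals to its law under $\qq$, which is recurrent.
\end{theorem}

The \emph{entropic repulsion envelope} $R_g$ consists of the non-decreasing functions $w$ with $w(h)\to\infty$ and $\qq(X_h\ge w(h)g(h))\to1$ as $h\to\infty$.

\begin{theorem}\label{env}
Suppose $I(f)=\infty$, and let $w$ be non-decreasing and unbounded. Then as $h\to\infty$,
\[
\qq\big(X_h\ge w(h)g(h)\big)=\exp\bigg(-\int_h^{f(w(h)g(h))}\ov(g(s))\,ds\bigg)+o(1).
\]
In particular, $w\in R_g$ if and only if the integral tends to zero.
\end{theorem}

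In \cite{b20}, the function $q_h$ is written in terms of the errors $\rho:=p/\Phi-\ov(g)$ and $\rho_y^h:=p_y^h/\Phi_y^h-\ov(g_y^h)$. The theorems above do not use that expression, but we recover it for completeness.

\begin{proposition}\label{formula}
In case (i) of Remark \ref{cases}, $\int_1^\infty|\rho(s)|\,ds<\infty$. If also $I(f)=\infty$ and $g(t_0)>y>g(h)$, then
\[
q_h(y)=\frac{\Phi_y^h(t_0)}{\Phi(1)}\exp\bigg(\int_{t_0}^\infty\big(\ov(g_y^h)-\ov(g)+\rho_y^h\big)\,ds-\int_1^\infty\rho\,ds-\int_1^{t_0}\ov(g)\,ds\bigg),
\]
and each integral converges.
\end{proposition}

\section{Proofs of Main Results}\label{proofs}

For $u\le t$, the height which $X$ must have at time $u$ in order to stay above $g$ on $[u,t]$ is
\[
Z_{u,t}:=\sup_{u\le s\le t}\big\{g(s)-(X_s-X_u)\big\}.
\]
It lies in $[g(u),g(t)]$ and is independent of $\ff_u$. The key lemma, proven in Section \ref{keyproof}, has an error which does not depend on $t$.

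\begin{lemma}\label{key}
There is a function $\eta$ with $\eta(u)\to0$ as $u\to\infty$, such that for all large $u$ and all $t\ge u$,
\begin{gather}
\bigg|\frac{p(t)}{\Phi(u)\,\ee\,\ov(Z_{u,t})}-1\bigg|\le\eta(u),\label{key1}\\
\|\pp_t(K_{\lambda_u}\in\cdot\,)-\mu_u\|\le2\eta(u),\qquad \pp_t(\lambda_u\ne\Delta_u)\le2\eta(u).\label{key2}
\end{gather}
This holds for any continuous, non-decreasing, unbounded boundary $g:[0,\infty)\to\mathbb{R}$ which satisfies \eqref{A3} and has $\Phi\not\equiv0$.
\end{lemma}

\begin{corollary}\label{ode}
As $h\to\infty$, uniformly in $u\ge h$,
\begin{equation}\label{logphi}
\log\frac{\Phi(u)}{\Phi(h)}=(1+o(1))\int_h^u\ov(g(s))\,ds.
\end{equation}
Moreover, $\Phi(\infty)<\infty$ if and only if $I(f)<\infty$.
\end{corollary}

\begin{proof}
Since $Z_{s,s}=g(s)$, the bound \eqref{key1} gives $p(s)/\Phi(s)\sim\ov(g(s))$. Integrating gives \eqref{logphi}. By Fubini's theorem, $I(f)=\int_0^\infty\Pi\{x>1:f(x)>s\}\,ds$. For large $s$ the integrand lies between $\ov(g(s))$ and $\ov(g(s)-)$, whose ratio tends to $1$ by \eqref{A1}. So each of $I(f)$ and $\Phi(\infty)$ is finite exactly when $\ov(g)$ is integrable at infinity.
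\end{proof}

The next lemma, proven in Section \ref{aux}, is used only to describe the densities.

\begin{lemma}\label{ratio}
For $h>0$ and $y\ge g(h)$, the limit $q_h(y)$ in \eqref{recdens} exists and equals $\lim_{u\to\infty}\Phi_y^h(u-h)/\Phi(u)$. It is finite, non-decreasing in $y$, and positive for $y>g(h)$.
\end{lemma}

For $B\in\ff_h$, let $B^*$ be the set of histories with lifetime greater than $h$ whose restriction to $[0,h]$ satisfies $B$. Thus $\{K_{\lambda_u}\in B^*\}=B\cap\{\lambda_u>h\}$. We also note that, by the Markov property,
\begin{equation}\label{markov}
\pp(B\cap\oo_s)=\ee\big[p_{X_h}^h(s-h);\,B\cap\oo_h\big],\qquad s\ge h.
\end{equation}

\subsection{Proofs in the \texorpdfstring{$I(f)<\infty$}{I(f) finite} Case}

\begin{proof}[Proof of Theorem \ref{translaw}]
Corollary \ref{ode} gives $\Phi(\infty)<\infty$. The law $\mu_t$ is $\mu_\infty$ conditioned on having lifetime at most $t$, so $\|\mu_t-\mu_\infty\|\to0$. Hence \eqref{key2} with $u=t$ proves \eqref{transtv}.

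If $X_h$ is bounded on $B$, then $B\subseteq\{\lambda_t>h\}$ for large $t$, by \eqref{inverse}. Therefore
\[
\pp_t(B)\to\mu_\infty(B^*)=\frac1{\Phi(\infty)}\int_h^\infty\pp(B\cap\oo_s)\,ds,
\]
which is \eqref{transdens} by \eqref{markov}. Finally, $\Phi_y^h(\infty)=q_h(y)\Phi(\infty)<\infty$ by Lemma \ref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
By \eqref{inverse}, $\gamma_t=X_{\lambda_t-}$. So the triple is a fixed function of $K_{\lambda_t}$, and \eqref{transtv} gives its convergence. Both $\cc$ and $X_{\cc-}$ are finite by the definition of $\mu_\infty$. If $g(t)>r'$, then $\{\gamma_t\le r\}\subseteq E_{r,r'}$. Hence any limit $\widehat\qq$ satisfies $\widehat\qq(E_{r,r'})\ge\qq(X_{\cc-}\le r)$. Letting $r'\to\infty$ and then $r\to\infty$ shows that $\widehat\qq$ is transient.
\end{proof}

\subsection{Proofs in the \texorpdfstring{$I(f)=\infty$}{I(f) infinite} Case}

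Applying \eqref{key2} to the lifetime gives, for large $u$ and $h\le u\le t$,
\begin{equation}\label{clock}
\big|\pp_t(\lambda_u\le h)-\Phi(h)/\Phi(u)\big|\le2\eta(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rec}]
Fix $h>0$. By \eqref{key2} and \eqref{clock}, for large $u$, all $t\ge u$ and all $B\in\ff_h$,
\[
|\pp_t(B)-\mu_u(B^*)|\le2\eta(u)+\pp_t(\lambda_u\le h)\le4\eta(u)+\frac{\Phi(h)}{\Phi(u)}.
\]
The right side tends to zero as $u\to\infty$, because $\Phi(\infty)=\infty$ by Corollary \ref{ode}. Since $\mu_u(B^*)$ does not depend on $t$, the laws $\pp_t$ are Cauchy in total variation on $\ff_h$. Their densities with respect to $\pp$ on $\ff_h$ therefore converge in $L^1(\pp)$ to a probability density $D_h$, which vanishes off $\oo_h$. The limits are consistent in $h$. The Ionescu-Tulcea theorem, applied to successive unit blocks of the excursion process with conditional densities $D_{n+1}/D_n$, extends them to a law $\qq$.

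On $\ff_h$ we have $\qq\ll\pp$ and $\qq(\oo_h)=1$, so $g(h)\le X_h<\infty$ almost surely under $\qq$. Concatenating the excursions thus defines $M$ on $[0,\infty)$, with zeros at the finite times $X_n\to\infty$. Hence $M$ is recurrent. On $\oo_h$, the path of $M$ up to time $g(h)$ is determined by $\ff_h$, which gives the convergence of $M$ on bounded intervals.

By \eqref{markov}, the density of $\pp_t$ on $\ff_h$ is $\one_{\oo_h}\,p_{X_h}^h(t-h)/p(t)$. Lemma \ref{ratio} identifies its limit as $D_h=\one_{\oo_h}q_h(X_h)$. These densities depend only on $X$, so the conditional law of the excursions given $X$ is unchanged. Lastly, $\qq(X_h=g(h))=0$, because a L\'evy process with infinite L\'evy measure has atomless marginals at positive times \cite[Theorem 27.4]{sato}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{env}]
Put $u:=f(w(h)g(h))$. Then $g(u)=w(h)g(h)$, and $u\ge h$ for large $h$. By \eqref{inverse}, $\{\lambda_u\le h\}=\{X_h\ge w(h)g(h)\}$, which belongs to $\ff_h$. Letting $t\to\infty$ in \eqref{clock} gives
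\[
\qq\big(X_h\ge w(h)g(h)\big)=\Phi(h)/\Phi(u)+o(1).
\]
Now use \eqref{logphi}, and the fact that $e^{-(1+\varepsilon)x}\to e^{-x}$ uniformly in $x\ge0$ as $\varepsilon\to0$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{keyproof}

We begin with a tail bound which holds for every driftless subordinator. Recall that $m(a)=a^{-1}\int_0^a\ov(z)\,dz$ for $a>0$.

\begin{lemma}\label{tail}
Let $T\le u$ be a stopping time, $a>0$ and $0<\delta<1/2$. Then
\begin{align}
\pp(X_T\ge a)&\le m(a)\,\ee T,\label{crude}\\
\pp(X_T\ge a)&\le\big[\ov((1-2\delta)a)+u\,m(\delta a)^2\big]\,\ee T.\label{sharp}
\end{align}
\end{lemma}

\begin{proof}
We have $\one_{\{X_T\ge a\}}\le\sum_{s\le T}\min(1,J_s/a)$ and $\int\min(1,x/a)\,\Pi(dx)=m(a)$. So \eqref{crude} follows from \eqref{comp}.

Again by \eqref{comp}, a jump larger than $(1-2\delta)a$ occurs by time $T$ with probability at most $\ov((1-2\delta)a)\,\ee T$. Suppose that there is no such jump and that $X_T\ge a$. Then $S:=\inf\{s:X_s>\delta a\}$ satisfies $S\le T$ and $X_S\le(1-\delta)a$. Hence $X_{S+u}-X_S\ge X_T-X_S\ge\delta a$. By the strong Markov property at $S$ and two uses of \eqref{crude},
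\[
\pp(S\le T;\ X_{S+u}-X_S\ge\delta a)\le\pp(X_T\ge\delta a)\,\pp(X_u\ge\delta a)\le u\,m(\delta a)^2\,\ee T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $g(u)\ge1$ and $t\ge u$. Put
\[
\sigma:=\inf\{s:X_s<g(s)\},\qquad T:=\sigma\wedge u,\qquad \lambda:=\lambda_u,\qquad Z:=Z_{u,t},\qquad c:=\ee\,\ov(Z).
\]
The event $\oo_s$ holds for $s<\sigma$ and fails for $s>\sigma$. Therefore, for any measurable set $A$ of histories,
\begin{equation}\label{occupation}
\ee T=\Phi(u),\qquad \ee\int_0^T\one_A(K_s)\,ds=\Phi(u)\,\mu_u(A).
\end{equation}
Define
\[
\eta=\eta(u):=\inf_{0<\delta<1/2}\bigg\{\sup_{a\ge g(u)}\frac{\ov((1-2\delta)a)}{\ov(a)}-1+\frac{C^2}{\delta^2}\,u\,\ov(g(u))\bigg\}.
\]
Letting $u\to\infty$ and then $\delta\to0$, we see from \eqref{A1} and \eqref{A3} that $\eta(u)\to0$. Also $u\,m(g(u))\le\eta$, by \eqref{A2}.

\medskip\noindent\textbf{Upper Bound.}
For $a\ge1$ we have $m(\delta a)\le m(a)/\delta\le C\ov(a)/\delta$. So \eqref{sharp} gives
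\[
\pp(X_T\ge a)\le(1+\eta)\,\ov(a)\,\Phi(u)\qquad\text{for all }a\ge g(u).
\]
On $\oo_t$ we have $T=u$ and $X_u\ge Z$. Since $Z\ge g(u)$ is independent of $X_T$,
\begin{equation}\label{upper}
p(t)\le\pp(X_T\ge Z)\le(1+\eta)\,c\,\Phi(u).
\end{equation}

\medskip\noindent\textbf{Lower Bound.}
Let $G:=\{\lambda\le T,\ J_\lambda>Z\}$. On $G$, the constraint holds on $[0,\lambda)$ since $\lambda\le\sigma$, on $[\lambda,u]$ since $X_\lambda>g(u)$, and on $[u,t]$ since $X_u>Z$. No jump before $\lambda$ can exceed $g(u)$, so
\[
G\subseteq\oo_t\cap\{\lambda=\Delta_u\}.
\]
For the same reason, for each fixed $a\ge g(u)$,
\[
\one_{\{\lambda\le T,\ J_\lambda>a,\ K_\lambda\in A\}}=\sum_{s\le T\wedge\lambda}\one_A(K_s)\,\one_{\{J_s>a\}}.
\]
This variable is independent of $Z$. Take expectations by \eqref{comp}, and integrate $a$ against the law of $Z$:
\[
\pp(G;\,K_\lambda\in A)=c\;\ee\int_0^{T\wedge\lambda}\one_A(K_s)\,ds.
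\]
By \eqref{inverse} and \eqref{crude}, $\ee[T-T\wedge\lambda]\le u\,\pp(X_T\ge g(u))\le u\,m(g(u))\,\Phi(u)$. Together with \eqref{occupation}, this yields
\begin{equation}\label{lower}
\pp(G;\,K_\lambda\in A)\ge c\,\Phi(u)\big(\mu_u(A)-u\,m(g(u))\big)\ge c\,\Phi(u)\big(\mu_u(A)-\eta\big).
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Taking $A$ to be the whole space in \eqref{lower}, and using \eqref{upper}, proves \eqref{key1}. For general $A$, the same two bounds give
\[
\pp_t(\lambda=\Delta_u;\,K_\lambda\in A)\ge\frac{\mu_u(A)-\eta}{1+\eta}\ge\mu_u(A)-2\eta.
\]
Applying this to $A$, to its complement, and to the whole space proves \eqref{key2}.
\end{proof}

\section{Proofs of Auxiliary Results}\label{aux}

\begin{proof}[Proof of Lemma \ref{ratio}]
Fix $h$ and $y$. If $\Phi_y^h\equiv0$, which by continuity of $g$ requires $y=g(h)$, then both limits are zero. Suppose otherwise. By \eqref{A1}, $\ov(x-y)\sim\ov(x)$ as $x\to\infty$. So $g_y^h$ satisfies \eqref{A3}, and Lemma \ref{key} applies to it. Its required height for the horizons $u-h$ and $t-h$ has the law of $Z_{u,t}-y$. Apply \eqref{key1} to both boundaries, and recall that $Z_{u,t}\ge g(u)$. As $u\to\infty$, uniformly in $t\ge u$,
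\[
\frac{p_y^h(t-h)}{p(t)}=(1+o(1))\,\frac{\Phi_y^h(u-h)\,\ee\,\ov(Z_{u,t}-y)}{\Phi(u)\,\ee\,\ov(Z_{u,t})}=(1+o(1))\,\frac{\Phi_y^h(u-h)}{\Phi(u)}.
\]
Fixing one large $u$ shows that the upper and lower limits of the left side as $t\to\infty$ are finite and positive. Letting $u\to\infty$ shows that they agree, and that the last fraction has the same limit. Monotonicity in $y$ is inherited from $p_y^h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
Take $t=u$ in Section \ref{keyproof}, so that $Z$ equals $a:=g(u)$. Then \eqref{sharp} bounds $\rho(u)$ from above, and the first inequality in \eqref{lower} gives $\rho(u)\ge-u\,m(a)\ov(a)$. Since $\ov(a)\le m(a)\le m(\delta a)$,
\[
|\rho(u)|\le\ov((1-2\delta)a)-\ov(a)+u\,m(\delta a)^2.
\]
Choose $\delta:=(\log u)^{-\kappa}$, where $\kappa:=\alpha\beta/(1+2\alpha)<\beta$. The difference of tails is $O(\delta\,\ov(a))$, because $x^{\alpha+N}\ov(x)$ is eventually non-decreasing.

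Potter's theorem \cite[Theorem 1.5.6]{bgt} gives $\ov(zx)\le2z^{-\alpha+\varepsilon}\,\ov(x)$ for each $\varepsilon>0$, all large $x$ and all $z\ge1$. Apply it with $x=a/(\log u)^\beta$. By \eqref{logcond}, $u\ov(x)\to0$ and $x\to\infty$, so
\[
u\,\ov(a)\le(\log u)^{-\alpha\beta+o(1)},\qquad u\,m(\delta a)\le Cu\,\ov(\delta a)\le(\log u)^{-\alpha(\beta-\kappa)+o(1)}.
\]
It follows that $u|\rho(u)|\le(\log u)^{-b+o(1)}$, where
\[
b:=\alpha\beta+\kappa=2\alpha(\beta-\kappa)=\alpha\beta\,\frac{2+2\alpha}{1+2\alpha}>\frac{2+2\alpha}{2+\alpha}>1.
\]
Since $g(1)>0$, the function $\rho$ is locally bounded on $[1,\infty)$. Hence $\int_1^\infty|\rho(s)|\,ds<\infty$.

By the definitions of $\rho$ and $\rho_y^h$,
\[
\log\frac{\Phi_y^h(u)}{\Phi(u)}=\log\frac{\Phi_y^h(t_0)}{\Phi(1)}+\int_{t_0}^u\big(\ov(g_y^h)-\ov(g)+\rho_y^h\big)\,ds-\int_1^u\rho\,ds-\int_1^{t_0}\ov(g)\,ds.
\]
If $I(f)=\infty$, then $\Phi(u)\to\infty$, while $0\le\Phi_y^h(u)-\Phi_y^h(u-h)\le h$. By Lemma \ref{ratio}, the left side therefore tends to the finite limit $\log q_h(y)$. The second integral converges, so the first does too, and the formula follows.
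\end{proof}

\end{document}
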